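\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{All regular solutions of the Yang-Baxter equation for the $(n+1)(2n+1)$-vertex models, and their spectral varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, for every $n$, the regular holomorphic solutions of the Yang-Baxter equation that have the shape of the $(n+1)(2n+1)$-vertex models. Weights may vanish, the difference property is not assumed, and the spectral parameter may have any dimension. If some pair of colours can be exchanged in both directions, the solution is a Perk-Schultz or free-fermion matrix with repeated colours. All other solutions are attached to oriented graphs, and their weights are given by explicit formulas on an algebraic variety. This variety is rational when the graph is connected, and it is an elliptic curve for a $28$-vertex model. In general it is arbitrary: every irreducible complex variety of positive dimension is birational to the parameter space of a solution that cannot be extended within these models. We also list all additive solutions, and show that their Hamiltonians form at least $4^{\lfloor n^2/4\rfloor}$ irreducible components for $n\ge3$.
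\end{abstract}

\section{Introduction}

The $R$ matrix of the affine Lie algebra $A_n^{(1)}$ conserves each of $n+1$ colours, and so it has $(n+1)(2n+1)$ non-zero entries. Vieira and Lima-Santos \cite{VLS} kept this shape and treated all the entries as unknowns. For an additive spectral parameter and non-zero weights, they found solutions with $n(n+3)/2+3$ free constants. The case of three colours had been treated in \cite{V}. It was completed by de Leeuw, Paletta, Pribytok, Retore and Ryan \cite{dL}, who dropped the difference property and found six further models, all on singular branches. To our knowledge, no such complete classification is available for four or more colours.

We give it here for all $n$ (Theorem~\ref{th:main}) and deduce the full list of additive solutions (Theorem~\ref{th:add}). The branches with vanishing weights turn out to be much richer than the generic one. From four colours on, their spectral parameters can be confined to irrational varieties, and as $n$ grows every variety occurs (Theorem~\ref{th:univ}).

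Sections 2 and 3 set up the equations. Section 4 treats the constraints on two and three colours, and Section 5 gives an elliptic $28$-vertex model. The classification is in Section 6 and the study of the spectral varieties in Section 7. Section 8 compares the results with earlier work.

\section{The Yang-Baxter equation}

Let $N=n+1\ge2$, and let the spectral parameters $x,y,z$ be points of a complex manifold $X$. The Yang-Baxter equation, which ensures that the transfer matrices of a vertex model commute \cite{Bax}, is
\begin{equation}\label{YB}
R_{12}(x,y)R_{13}(x,z)R_{23}(y,z)=R_{23}(y,z)R_{13}(x,z)R_{12}(x,y).
\end{equation}
We consider the matrices on $\C^N\otimes\C^N$ of the shape
\begin{equation}\label{R}
R(x,y)=\sum_{i,j}c_{ij}(x,y)\,\mathrm e_{ij}\otimes \mathrm e_{ji}+\sum_{i\ne j}b_{ij}(x,y)\,\mathrm e_{ii}\otimes \mathrm e_{jj},
\end{equation}
and we write $a_i=c_{ii}$ and $b_{ii}=0$. By a \emph{solution} we mean a holomorphic solution of (\ref{YB}) of the shape (\ref{R}) that is regular: $R(x,x)=P$, the permutation matrix. It is \emph{additive} if $X\subset\C$ and $R$ depends only on $x-y$.

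The classification is local. We fix an arbitrary point $o\in X$ and replace $X$ by a small polydisc around it, so that the $c_{ij}$ vanish nowhere. A \emph{unit} is a nowhere vanishing holomorphic function on $X$. For a function, $f\neq0$ means that $f$ is not identically zero. A product of non-zero functions is non-zero.

The \emph{graph} $\Gamma$ of a solution has the colours $1,\dots,N$ as vertices. It has an arrow $i\to j$, with tail $i$ and head $j$, whenever $b_{ij}\ne0$. Its components and walks are taken without regard to orientation. A solution is \emph{two-way} if $\Gamma$ contains a pair of opposite arrows, and \emph{one-way} otherwise.

Two solutions are \emph{equivalent} if they are related by the following transformations.
\begin{itemize}
\item[(T1)] Multiply $R$ by a function $\rho(x,y)$ with $\rho(x,x)=1$.
\item[(T2)] For units $g_i,h_i$, replace
\[
c_{ij}\mapsto\frac{g_i(x)h_j(x)}{g_i(y)h_j(y)}\,c_{ij},\qquad
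b_{ij}\mapsto\frac{g_j(x)h_j(x)}{g_i(y)h_i(y)}\,b_{ij}.
\]
\item[(T3)] Replace $b_{ij}\mapsto t_{ij}b_{ij}$, where the $t_{ij}$ are constants with $t_{ij}t_{ji}=1$.
\item[(T4)] For each ordered pair $C,D$ of components of $\Gamma$ choose a unit $g_{CD}$. Multiply $c_{ij}$ and $b_{ij}$ by $g_{CD}(x)/g_{CD}(y)$ for $i\in C$, $j\in D$.
\end{itemize}
The first three are the usual normalization, diagonal gauge transformations and twists. The fourth is a case of (T1) when $\Gamma$ is connected.

\section{The functional equations}

An unprimed weight is evaluated at $(x,y)$, a primed one at $(x,z)$ and a doubly primed one at $(y,z)$. The matrix $\check R=RP$ acts on row vectors by $\langle ij|\check R=c_{ij}\langle ij|+b_{ij}\langle ji|$, and (\ref{YB}) becomes $\check R_{12}\check R'_{23}\check R''_{12}=\check R''_{23}\check R'_{12}\check R_{23}$. Apply both sides to $\langle ijk|$ and compare the coefficients of the six rearrangements of $ijk$. The word $kji$ gives an identity. After renaming indices, the other five give
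\begin{gather}
c_{ij}c'_{jk}c''_{ij}+b_{ij}c'_{ik}b''_{ji}=c_{jk}c'_{ij}c''_{jk}+b_{kj}c'_{ik}b''_{jk},\label{E0}\\
c_{ik}b'_{ij}c''_{jk}=c_{ij}c'_{jk}b''_{ij}+b_{ij}c'_{ik}c''_{ji},\label{E1}\\
c_{ki}b'_{ij}c''_{kj}=c_{ji}c'_{kj}b''_{ij}+b_{ij}c'_{ki}c''_{ij},\label{E2}\\
b_{ij}b'_{ik}=b_{ik}b'_{ij},\qquad b'_{ij}b''_{kj}=b'_{kj}b''_{ij}.\label{E3}
\end{gather}
If exactly two letters coincide, the six words merge in pairs, and one equation of each pair is trivial. If all three coincide, everything is trivial. Hence (\ref{YB}) is equivalent to (\ref{E0})--(\ref{E3}) for all $i,j,k$, \emph{distinct or not}. This is a compact form of the relations listed in \cite{MPZ}. Each of (T1)--(T4) multiplies the non-zero terms of each equation by a common factor, and so it preserves solutions.

Put
\[
F_{ij}=c_{ij}c''_{ij}/c'_{ij},\qquad G_{ij}=b_{ij}b''_{ji}.
\]
Thus $G_{ij}\ne0$ exactly when both $i\to j$ and $j\to i$ are arrows. Equation (\ref{E0}) reads $F_{ij}-F_{jk}=(G_{kj}-G_{ij})\,c'_{ik}/(c'_{ij}c'_{jk})$. Its cases $k=i$ and $k=j$ are
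\begin{equation}\label{A}
F_{ij}=F_{ji}=F_{jj}-G_{ij}/a'_j .
\end{equation}
Given (\ref{A}), the general case is equivalent to
\begin{equation}\label{B}
G_{ij}=G_{kj}\qquad\text{or}\qquad c_{ik}a_j=c_{ij}c_{jk}.
\end{equation}

Call a nowhere vanishing function $c(x,y)$ \emph{split} if $cc''=c'$. This means that $c=f(x)/f(y)$ for a unit $f$, for instance $f=c(\cdot,o)$. If $c_{ij}$ is split, we write $f_{ij}$ for such a unit.

A \emph{pencil} is a two-dimensional space $W$ of holomorphic functions on $X$. A \emph{determinant} of $W$ is a function $B(x,y)=p(x)q(y)-q(x)p(y)$, where $p,q$ is a basis of $W$. It is unique up to a constant factor. Conversely, $W$ is the span of the functions $B(\cdot,y)$, for $y$ in any dense set.

\begin{lemma}\label{pencil}
For an arrow $i\to j$ with $c_{ij}$ and $c_{ji}$ split, put $S_{ij}=f_{ij}f_{ji}$ and $B_{ij}(x,y)=b_{ij}(x,y)S_{ij}(y)$.

(a) If $c_{ik}$ and $c_{jk}$ are split, then (\ref{E1}) holds if and only if $B_{ij}$ is a determinant of a pencil $W_{ij}$ that contains $f_{ij}f_{jk}/f_{ik}$. If $c_{ki}$ and $c_{kj}$ are split, the same is true for (\ref{E2}) and the function $f_{ji}f_{kj}/f_{ki}$.

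(b) For arrows that have such pencils, the two equations (\ref{E3}) are equivalent, respectively, to
\begin{equation}\label{WW}
W_{ij}/S_{ij}=W_{ik}/S_{ik},\qquad W_{ij}=W_{kj}.
\end{equation}
\end{lemma}

\begin{proof}
(a) With $w=f_{ij}f_{jk}/f_{ik}$ and $B=B_{ij}$, equation (\ref{E1}) reads
\[
w(y)B(x,z)=w(x)B(y,z)+w(z)B(x,y).
\]
Dividing by $w(x)w(y)w(z)$, we see that this holds exactly when $B(x,y)=w(x)w(y)(\varphi(x)-\varphi(y))$ for some $\varphi$. Since $B\ne0$, the function $\varphi$ is not constant. These $B$ are precisely the determinants of the pencils that contain $w$. Equation (\ref{E2}) is (\ref{E1}) with the matrix $(c_{ij})$ transposed.

(b) The first equation (\ref{E3}) says that $b_{ij}(x,\cdot)$ and $b_{ik}(x,\cdot)$ are proportional for generic $x$. These functions span $W_{ij}/S_{ij}$ and $W_{ik}/S_{ik}$, so the two pencils agree. Conversely, if they agree, their determinants $b_{ij}(x,y)/S_{ij}(x)$ and $b_{ik}(x,y)/S_{ik}(x)$ are proportional, which gives the equation. The second equation is treated in the same way, using $b_{ij}(\cdot,z)$ and $b_{kj}(\cdot,z)$.
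\end{proof}

\section{The $6$-vertex and $15$-vertex models}

Each equation involves at most three colours, and the restriction of a solution to a subset of the colours is a solution. We therefore begin with pairs and triples.

\subsection{Two colours}\label{six}

The result here is known \cite{SWW,KBI,BBF}, and we derive it in the form that we need. Suppose that $N=2$ and $b_{12}b_{21}\ne0$. By (\ref{A}) the ratio $c_{12}/c_{21}$ is split. So (T2) with $h_i=1/g_i$, followed by (T1), gives $c_{12}=c_{21}=1$. The equations that remain are, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{6v}
a'_j=a_ja''_j-b_{ij}b''_{ji},\qquad a_ib'_{ij}=b''_{ij}+b_{ij}a'_i,\qquad b'_{ij}a''_j=a'_jb''_{ij}+b_{ij}.
\end{equation}
Put $\Delta=a_1a_2+b_{12}b_{21}-1$. The first equation turns the other two into
\begin{equation}\label{6w}
a_jb''_{ij}+b_{ij}a''_i-b'_{ij}=\Delta\, b''_{ij}/a_i=\Delta''\,b_{ij}/a''_j .
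\end{equation}

If $\Delta=0$, the system says that the $SL_2$-valued matrix $\Phi$ below satisfies $\Phi'=\Phi\Phi''$. Its general solution is
\begin{equation}\label{FF}
c_{12}=c_{21}=1,\qquad
\Phi=\begin{pmatrix}a_2&b_{12}\\-b_{21}&a_1\end{pmatrix}=A(x)A(y)^{-1},
\end{equation}
with an arbitrary holomorphic map $A:X\to SL_2(\C)$.

Let $\Delta\ne0$. By (\ref{6w}) we have $\Delta/(a_ib_{ij})=\Delta''/(a''_jb''_{ij})$, so both sides are a function $d_{ij}(y)$ of $y$ alone. Therefore
\[
\Delta=d_{ij}(y)\,a_ib_{ij}=d_{ij}(x)\,a_jb_{ij},
\]
and $a_1/a_2$ is split. Using (T2) with $g_1h_2=g_2h_1=1$, which preserves $c_{12}$, $c_{21}$ and $\Delta$, we arrange that $a_1=a_2=a$. The $d_{ij}$ are now non-zero constants, and (T3) gives $b_{12}=b_{21}=b$. Write their common value as $d_{12}=d_{21}=\lambda+\lambda^{-1}$. Then
\[
(a-\lambda b)(a-\lambda^{-1}b)=1,\quad a'=aa''-bb'',\quad b'=ab''+ba''-(\lambda+\lambda^{-1})bb''.
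\]
It follows that $a-\lambda b$ is split. Put $\omega=(\lambda-\lambda^{-1})/2$. If $\omega\neq0$, we can write $a-\lambda^{\pm1}b=e^{\mp\omega u}$ with $u=\theta(x)-\theta(y)$. If $\omega=0$, then $a=1+\lambda b$ and $b'=b+b''$, so $b$ itself has the form $u=\theta(x)-\theta(y)$. In both cases
\begin{equation}\label{XXZ}
b=K(u):=\frac{\sinh\omega u}{\omega},\qquad a=\cosh\omega u+\alpha K(u),\qquad \alpha^2=1+\omega^2,
\end{equation}
where $K(u)=u$ for $\omega=0$.

\subsection{Three colours}

A pair of opposite arrows strongly constrains every third colour.

\begin{lemma}\label{three}
(a) If $b_{ij}\ne0$ and $G_{kj}\ne0$, then $G_{ij}=G_{kj}$.

(b) If $G_{ki}=G_{kj}=0$, then $G_{ij}=0$.
\end{lemma}

\begin{proof}
(a) Otherwise (\ref{B}) gives $c_{ik}=c_{ij}c_{jk}/a_j$. Insert this in (\ref{E1}) and divide by $c'_{jk}$:
\[
F_{jk}\,c_{ij}b'_{ij}/a_j=c_{ij}b''_{ij}+b_{ij}c'_{ij}c''_{ji}/a'_j .
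\]
By the case $k=j$ of (\ref{E1}), the same relation holds with $F_{jj}$ in place of $F_{jk}$. Hence $F_{jk}=F_{jj}$, and (\ref{A}) gives $G_{kj}=0$, a contradiction.

(b) Suppose that $G_{ij}\ne0$. Then (\ref{B}), for the triples $(i,j,k)$ and $(j,i,k)$, gives $c_{ik}a_j=c_{ij}c_{jk}$ and $c_{jk}a_i=c_{ji}c_{ik}$. So $a_ia_j=c_{ij}c_{ji}$, whence $F_{ii}F_{jj}=F_{ij}^2$. By (\ref{A}) we also have $F_{ii}=F_{kk}=F_{jj}$. All the $F$'s equal $1$ at $(o,o,o)$, so $F_{ij}=F_{jj}$. Now (\ref{A}) gives $G_{ij}=0$, a contradiction.
\end{proof}

\section{A $28$-vertex model}\label{ell}

Without opposite arrows there is much more freedom, as the following example with $N=4$ shows. Let $X$ be the curve
\begin{equation}\label{cubic}
\xi_1\xi_2\xi_3=1,\qquad(1+\xi_1)(1+\xi_2)(1+\xi_3)=\tau,\qquad \tau\ne0,-1,8 .
\end{equation}
With $(\xi_1,\xi_2,\xi_3)=(p/q,q/r,r/p)$, it is an open part of the smooth plane cubic $(p+q)(q+r)(r+p)=\tau pqr$ \cite{Beau}, and so it has genus one. Put $c_{ij}=f_{ij}(x)/f_{ij}(y)$ and
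\[
(f_{ij})=\begin{pmatrix}1&1&1&1\\1&1&1&\xi_1\\1&1&1&\xi_1\xi_2\\1&1+\xi_1&(1+\xi_1)(1+\xi_2)&1\end{pmatrix},\qquad
\begin{aligned}b_{12}&=\xi_1(x)-\xi_1(y),\\ b_{23}&=\xi_2(x)-\xi_2(y),\\ b_{31}&=\xi_3(x)-\xi_3(y),\end{aligned}
\]
with all other $b_{ij}$ equal to zero.

Here $F_{ij}=1$ and $G_{ij}=0$, so (\ref{E0}) holds. No two arrows share a head or a tail, so (\ref{E3}) holds. By Lemma~\ref{pencil}, the remaining equations require that $f_{jk}/f_{ik}$ and $f_{kj}/f_{ki}$ lie in $\spn(1,\xi_i)$ for each arrow $i\to j$. This is clear except for the arrow $3\to1$ with $k=4$. There (\ref{cubic}) gives $f_{14}/f_{34}=\xi_3$ and $f_{41}/f_{43}=(1+\xi_3)/\tau$. So this is a solution. We show in Section 7 that it cannot be extended to a larger parameter space in any non-trivial way.

\section{The $(n+1)(2n+1)$-vertex models}

\subsection{Repeated colours}\label{rep}

Equations (\ref{E0})--(\ref{E3}) hold for repeated indices too. So if $(c,b)$ is a solution with $m$ colours and $\pi:\{1,\dots,N\}\to\{1,\dots,m\}$ is onto, the weights $c_{\pi(i)\pi(j)}$ and $b_{\pi(i)\pi(j)}$ form a solution with $N$ colours. We call it the \emph{inflation} along $\pi$. This is Maassarani's multiplicity construction \cite{M1,M2}. We claim that every two-way solution is equivalent to an inflation of a solution with $b_{ij}\ne0$ for all $i\ne j$.

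By Lemma~\ref{three}(b), the condition $G_{ij}=0$ is an equivalence relation on the colours. For a two-way solution it has $m\ge2$ classes. For every $j$ there is then a $k$ with $G_{kj}\ne0$. So Lemma~\ref{three}(a) shows that $b_{ij}\ne0$ exactly when $i$ and $j$ lie in different classes.

Let $i,k$ lie in one class and $j$ in another. Then $G_{ki}=0\ne G_{ji}$, and (\ref{B}) for the triples $(k,i,j)$ and $(j,i,k)$ gives
\begin{equation}\label{cls}
c_{kj}a_i=c_{ki}c_{ij},\qquad c_{jk}a_i=c_{ji}c_{ik}.
\end{equation}
By (\ref{A}), the ratios $c_{ki}/a_i$ and $c_{ik}/a_i$ are split. Choose a representative of each class, and let $\bar k$ be the one for the class of $k$. Using (T2), with $g=h=1$ on the representatives, we arrange that $c_{k\bar k}=c_{\bar kk}=a_{\bar k}$ for all $k$. Now (\ref{cls}) with $i=\bar k$ gives $c_{kj}=c_{\bar kj}$ and $c_{jk}=c_{j\bar k}$. For arbitrary $i,k$ in one class, it then gives $c_{ki}=c_{ik}=a_i$. Hence $c_{kl}=c_{\bar k\bar l}$ for all $k,l$.

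It follows from (\ref{A}) that $G_{kl}=G_{\bar k\bar l}$. For $k,l$ in different classes, the ratios $r=b_{kl}/b_{\bar k\bar l}$ and $s=b_{lk}/b_{\bar l\bar k}$ therefore satisfy $rs''=sr''=1$. So they are constants with $rs=1$, and (T3) removes them. This proves the claim.

\subsection{Solution 1: the Perk-Schultz branch}

Consider a solution with $m\ge3$ colours and $b_{ij}\ne0$ for all $i\ne j$. By Lemma~\ref{three}(a) and (\ref{A}), all $F_{ij}$ with $i\ne j$ coincide. After division by $c_{12}$, all $c_{ij}$ with $i\ne j$ are split. In this subsection we normalize every unit to be $1$ at $o$.

Since a third colour is always available, Lemma~\ref{pencil} gives a pencil $W_{ij}$ for each $i\neq j$. By (\ref{WW}) it depends only on $j$, and it equals $s_jW_0$ for a fixed pencil $W_0$ and a unit $s_j$. By (\ref{WW}) again, multiplication by $s_jS_{ik}/(s_kS_{ij})$ preserves $W_0$. It has an eigenvector, so this unit equals $1$. Hence $\sigma=S_{ij}/(s_is_j)$ is the same for all pairs. After (T2) with $g_i=1/(s_i\sqrt\sigma)$ and $h_i=1$, we have $f_{ij}f_{ji}=1$, and all the pencils equal one pencil $W$. The $b_{ij}$ are then proportional. Since $G_{ij}=G_{kj}$ for $i,k\ne j$, a transformation (T3) makes them all equal to one determinant $B$ of $W$.

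For distinct $i,j,k$, equations (\ref{E1}) and (\ref{E2}) now say that $w_{ijk}=f_{ij}f_{jk}f_{ki}$ and its inverse lie in $W$. There are two cases.

Suppose that one of these functions, $w$, is not constant. Then $W=\spn(w,w^{-1})$. We can therefore write $w=e^{\omega\theta}$ and $B=K(u)$, with $\omega\ne0$ and $u=\theta(x)-\theta(y)$. Two elements of $W$ can have product $1$ only if they are multiples of $w$ and $w^{-1}$. So every $w_{ijk}$ equals $w^{\pm1}$. Use (T2) with $h_i=1/g_i$ to obtain $f_{1j}=w$ for all $j>1$. Then $f_{ij}=w_{1ij}=w^{\pm1}$ for distinct $i,j>1$. Write $i\prec j$ if $f_{ij}=w$. A cycle $i\prec j\prec k\prec i$ would give $w_{ijk}=w^3$, so $\prec$ is a total order. We number the colours in this order.

Suppose instead that all $w_{ijk}=1$. The same transformation gives $f_{ij}=1$. Since $1\in W$, we have $B=\theta(x)-\theta(y)$. This is the case $\omega=0$ of the previous formulas.

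The equations that remain involve two colours, and they are (\ref{6v}) with $b_{ij}=K(u)$. Write $a_i=\cosh\omega u+\alpha_i(x,y)K(u)$. By the addition formulas, the last two equations of (\ref{6v}) say that $\alpha_i=\alpha_i'=\alpha_i''$, so $\alpha_i$ is constant. The first then says that $\alpha_i^2=1+\omega^2$. All the equations are now satisfied, and we have found
\begin{equation}\label{PS}
\begin{gathered}
c_{ij}=e^{\omega u},\quad c_{ji}=e^{-\omega u},\quad b_{ij}=b_{ji}=K(u)\qquad(i<j),\\
a_i=\cosh\omega u+\alpha_iK(u),\qquad\alpha_i^2=1+\omega^2,\qquad u=\theta(x)-\theta(y).
\end{gathered}
\end{equation}
This is the Perk-Schultz matrix \cite{PS}. Its case $m=2$ contains (\ref{XXZ}), up to (T2).

\emph{Solution 1} is any inflation of (\ref{PS}), with $m\ge2$ and $\theta$ holomorphic.

\subsection{Solution 2: the free-fermion branch}

\emph{Solution 2} is any inflation of (\ref{FF}). By Sections \ref{six} and \ref{rep}, it accounts for all the remaining two-way solutions.

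\subsection{Solution 3: the one-way branch}\label{oneway}

Now let all $G_{ij}=0$. Then (\ref{E0}) says exactly that all the $F_{ij}$ coincide, including those with $i=j$. After division by $a_1$, every $c_{ij}$ is split. Let $e=(i\to j)$ be an arrow. Lemma~\ref{pencil}(a) with $k=j$ gives $W_{ij}=f_{jj}V_e$, where $V_e=\spn(1,\varphi_e)$ and $\varphi_e$ is not constant. Thus
\begin{equation}\label{ow}
c_{kl}=\frac{f_{kl}(x)}{f_{kl}(y)},\qquad
b_{ij}=\frac{f_{jj}(x)f_{jj}(y)}{f_{ij}(y)f_{ji}(y)}\bigl(\varphi_e(x)-\varphi_e(y)\bigr).
\end{equation}
For every colour $k$ put
\begin{equation}\label{LM}
L_e(k)=\frac{f_{ij}f_{jk}}{f_{jj}f_{ik}},\qquad M_e(k)=\frac{f_{ji}f_{kj}}{f_{jj}f_{ki}}.
\end{equation}
Note that $W_{ij}/S_{ij}=V_e/(f_{ii}L_e(i))$. By Lemma~\ref{pencil}, the weights (\ref{ow}) form a solution if and only if the following conditions hold.
\begin{itemize}
\item[(C1)] $L_e(k)$ and $M_e(k)$ lie in $V_e$ for all $e$ and $k$.
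\item[(C2)] $V_e=V_{e'}$ if $e,e'$ have the same head, and $V_e/L_e(i)=V_{e'}/L_{e'}(i)$ if they have the same tail $i$.
\end{itemize}
The definition (\ref{LM}) also implies the following identities.
\begin{itemize}
\item[(C3)] For all arrows $e=(i\to j)$ and $e'=(k\to l)$, possibly equal,
\[
L_e(j)=M_e(j)=1,\qquad L_e(l)/L_e(k)=M_{e'}(j)/M_{e'}(i).
\]
\end{itemize}

Choose a base colour in each component of $\Gamma$, and let $i^\circ$ be the base colour of the component of $i$.

\begin{lemma}\label{uniq}
The graph $\Gamma$ and the functions $\varphi_e$, $L_e(k)$, $M_e(k)$ determine the solution up to equivalence.
\end{lemma}

\begin{proof}
Let $r_{ik}$ be the quotient of the functions $f_{ik}$ of two such solutions. By (\ref{LM}), the ratios $r_{jk}/r_{ik}$ and $r_{kj}/r_{ki}$ do not depend on $k$ when $i\to j$ is an arrow. The same then holds for any $i,j$ in one component. Hence $r_{ik}=g_ih_k\,r_{i^\circ k^\circ}$ for some units $g_i,h_k$. By (\ref{ow}), the two solutions differ by (T2) and (T4).
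\end{proof}

We now solve (C1)--(C3) in terms of finitely many constants. An \emph{arrow datum} consists of:
\begin{itemize}
\item a directed graph $\Gamma$ on the colours, without loops or opposite arrows;
\item independent variables $\xi_1,\dots,\xi_r$ and, for each arrow $e$, a non-constant M\"obius function $\varphi_e$ of one of them;
\item non-zero elements $L_e(k),M_e(k)$ of $V_e=\spn(1,\varphi_e)$ that satisfy (C2) and (C3) identically in $\xi$.
\end{itemize}

Every one-way solution yields an arrow datum. Group together the arrows whose functions $\varphi_e$ are M\"obius transforms of one another, and let $\xi_c(x)$ be one of these functions in the $c$-th group. Each instance of (C2) forces $e$ and $e'$ into the same group. So does the last equation of (C3), unless both of its sides are constant. A rational identity in one non-constant function holds identically. Therefore (C2) and (C3) remain true when the $\xi_c$ are regarded as independent.

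Conversely, take an arrow datum. For a walk $\gamma$ in $\Gamma$ put
\[
L_\gamma(k,l)=\prod_{e\in\gamma}\Bigl(\frac{L_e(l)}{L_e(k)}\Bigr)^{\pm1},\qquad
M_\gamma(k,l)=\prod_{e\in\gamma}\Bigl(\frac{M_e(l)}{M_e(k)}\Bigr)^{\pm1},
\]
with exponent $-1$ when $e$ is traversed backwards. If $\gamma$ goes from $i$ to $j$ and $\gamma'$ goes from $k$ to $l$, then
\begin{equation}\label{recip}
L_\gamma(k,l)=M_{\gamma'}(i,j).
\end{equation}
Indeed, by (C3) both sides are the same double product over $e\in\gamma$ and $e'\in\gamma'$.

The \emph{spectral variety} $\Sigma$ of the datum consists of the points $\xi\in\C^r$ at which all $\varphi_e$ are finite, all $L_e(k)$ and $M_e(k)$ are non-zero, and
\begin{equation}\label{Sigma}
L_\gamma(k,l)=M_\gamma(k,l)=1\qquad\text{for all closed walks $\gamma$ and all $k,l$.}
\end{equation}
By (\ref{recip}), these equations hold identically when $k$ and $l$ lie in one component. So if $\Gamma$ has $s$ components and $\ell$ independent cycles, $2\ell(s-1)$ of the equations suffice.

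On $\Sigma$, the products $L_\gamma$ and $M_\gamma$ depend only on the endpoints of $\gamma$. Writing $[i^\circ,i]$ for any walk from $i^\circ$ to $i$, define
\begin{equation}\label{f}
f_{ik}=L_{[i^\circ,i]}(i^\circ,k)\;M_{[k^\circ,k]}(k^\circ,i^\circ).
\end{equation}
For an arrow $e=(i\to j)$ we find, using (\ref{recip}) in the second formula,
\[
\frac{f_{jk}}{f_{ik}}=\frac{L_e(k)}{L_e(i^\circ)},\qquad
\frac{f_{kj}}{f_{ki}}=L_{[k^\circ,k]}(i,j)\,\frac{M_e(k^\circ)}{M_e(i^\circ)}=\frac{M_e(k)}{M_e(i^\circ)} .
\]
Dividing each formula by its case $k=j$, we see that (\ref{LM}) holds on $\Sigma$.

\emph{Solution 3} is given by (\ref{ow}) and (\ref{f}), for any arrow datum and any holomorphic map $\xi:X\to\Sigma$. It satisfies (C1) and (C2), so it is a solution. An arrow whose $\varphi_e$ becomes constant on $X$ simply disappears.

For the datum of a given one-way solution, the products in (\ref{Sigma}) telescope by (\ref{LM}). So $\xi(x)$ lies in $\Sigma$, and by Lemma~\ref{uniq} the given solution is equivalent to Solution 3. We have proved the following.

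\begin{theorem}\label{th:main}
Let $n\ge1$. Near any point of $X$, every regular holomorphic solution of (\ref{YB}) of the shape (\ref{R}) is equivalent to Solution 1 or 2 if it is two-way, and to Solution 3 if it is one-way. Conversely, all of these are solutions.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & weights & constant data & spectral parameter\\
\hline\hline
Solution 1 & (\ref{PS}) & $\pi$, $\omega$, $\alpha_i=\pm\sqrt{1+\omega^2}$ & $\theta\in\C$\\
\hline
Solution 2 & (\ref{FF}) & $\pi$, with $m=2$ & $A\in SL_2(\C)$\\
\hline
Solution 3 & (\ref{ow}), (\ref{f}) & an arrow datum & $\xi\in\Sigma$\\
\hline
\end{tabular}
\end{center}

If $\Gamma$ is connected or has no cycles, then $\ell(s-1)=0$ and $\Sigma$ is open in $\C^r$. The weights of Solution 3 are then rational functions of $r$ independent spectral parameters. This always happens for $N\le3$, so four colours, as in Section~\ref{ell}, are the fewest that allow an irrational $\Sigma$.

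\subsection{The additive solutions}

We return to the setting of \cite{VLS}. In this subsection $u=x-y$ and $v=y-z$.

\begin{theorem}\label{th:add}
Up to a scalar factor $\rho(u)$, the additive solutions are exactly the following.

(I) Take a map $\pi$ of the colours onto $\{1,\dots,m\}$, $m\ge2$, and constants $\omega$, $\nu_i$, $\alpha_p$, $\beta_{ij}$. Require $\beta_{ij}=0$ if $\pi(i)=\pi(j)$, and $\beta_{ij}\beta_{ji}=\alpha_p^2-\omega^2\ne0$ for all $p$ if $\pi(i)\ne\pi(j)$. The weights are $b_{ij}=\beta_{ij}K(u)$ and
\[
c_{ij}=e^{(\nu_i-\nu_j)u}\times
\begin{cases}e^{\omega u},&\pi(i)<\pi(j),\\ \cosh\omega u+\alpha_{\pi(i)}K(u),&\pi(i)=\pi(j),\\ e^{-\omega u},&\pi(i)>\pi(j).\end{cases}
\]

(II) Take a graph $\Gamma$ without loops or opposite arrows, and an $N\times N$ matrix $(\mu_{kl})$. For $e=(i\to j)$ put $\kappa_e=\mu_{jj}$ and $\bar\kappa_e=\mu_{ij}+\mu_{ji}-\mu_{jj}$. Require that
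\begin{equation}\label{alt}
\mu_{ij}+\mu_{jk}-\mu_{ik}\in\{\kappa_e,\bar\kappa_e\},\qquad\mu_{ji}+\mu_{kj}-\mu_{ki}\in\{\kappa_e,\bar\kappa_e\}
\end{equation}
for all $e$ and $k$, and that arrows with the same head or the same tail have the same set $\{\kappa_e,\bar\kappa_e\}$. The weights are
\[
c_{kl}=e^{\mu_{kl}u},\qquad b_{ij}=\beta_e\,\frac{e^{\kappa_eu}-e^{\bar\kappa_eu}}{\kappa_e-\bar\kappa_e},
\]
with arbitrary constants $\beta_e$, and $b_{ij}=0$ off $\Gamma$. The fraction means $ue^{\kappa_eu}$ if $\kappa_e=\bar\kappa_e$.
\end{theorem}

\begin{proof}
A split function of $x-y$ is an exponential. So in the one-way case we may take $f_{kl}=e^{\mu_{kl}x}$. Equation (\ref{E1}) with $k=j$ reads
\[
b_{ij}(u+v)=e^{\kappa_eu}b_{ij}(v)+e^{\bar\kappa_ev}b_{ij}(u).
\]
Differentiating at $v=0$ and solving with $b_{ij}(0)=0$ gives the stated $b_{ij}$. Its pencil is spanned by $e^{\kappa_ex}$ and $e^{\bar\kappa_ex}$, or by $e^{\kappa_ex}$ and $xe^{\kappa_ex}$. The conditions of Lemma~\ref{pencil} are then exactly those of (II).

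The matrices (I) are Solution 1 with $\theta$ linear, transformed by (T3) and by (T2) with $g_i=1/h_i=e^{\nu_ix}$. Conversely, let $R$ be additive and two-way. Its restriction to the representatives of Section~\ref{rep} is additive. If $m=2$, the normalization $c_{12}=c_{21}=1$ preserves additivity. If moreover $\Delta=0$, then $\Phi=\exp(uY)=\cosh\omega u+K(u)Y$, where $Y$ is traceless, $Y^2=\omega^2$, and the off-diagonal entries of $Y$ are non-zero. After rescaling $u$, this is equivalent to (\ref{PS}) with $\alpha_1=-\alpha_2$. So in every case $R$ arises from Solution 1 by (T1)--(T3).

By (\ref{A}), the product $b_{ij}(u)b_{ji}(v)$ is symmetric in $u$ and $v$. Hence $b_{ij}/b_{ji}$ is constant for each arrow. With $s_i=g_ih_i$ taken from (T2), this ratio is a constant times $(s_j/s_i)(x)\,(s_j/s_i)(y)$. So all the $s_i$ are proportional, and after adjusting (T1) and (T3) we may take $h_i=1/g_i$. Since $b_{ij}/a_i$ depends only on $x-y$, so does $\theta(x)-\theta(y)$, and $\theta$ is affine. Since $c_{ij}/a_i$ depends only on $x-y$, each $g_i/g_j$ is a constant times an exponential. This gives (I).
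\end{proof}

The solutions with non-zero weights, which are those sought in \cite{VLS}, form the case of (I) in which $\pi$ is a bijection. There are far more families of type (II). Let $\mathcal H_n$ be the Zariski closure of the set of Hamiltonians $P\,dR/du|_{u=0}$ of additive solutions.

\begin{corollary}
For $n\ge3$, the variety $\mathcal H_n$ has at least $4^{\lfloor n^2/4\rfloor}$ irreducible components.
\end{corollary}

\begin{proof}
In type (II) the entries of the Hamiltonian are the $\mu_{kl}$ and $\beta_e$. A scalar factor shifts all $\mu_{kl}$ equally, which preserves the conditions. Each condition is a choice between linear equations, so fixing $\Gamma$ and all the choices defines a linear subspace of $\mathcal H_n$. Every component is one of these finitely many subspaces, or else it lies in the closure of type (I). On that closure the numbers $da_i/du|_{u=0}$ take at most two values.

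Let $p=\lceil n/2\rceil\ge2$, and let $\Gamma$ be the path $1\to2\to\dots\to p+1$ together with $n-p$ isolated colours. Put $\beta_e=1$, and $\mu_{ij}=j$ for $i,j\le p+1$. For $e=(i\to i+1)$ we get $\kappa_e=i+1$ and $\bar\kappa_e=i$, and (\ref{alt}) holds for $k\le p+1$. For an isolated colour $k$, the $2p$ choices in (\ref{alt}) can be made freely, since they only prescribe the differences $\mu_{i+1,k}-\mu_{ik}$ and $\mu_{k,i+1}-\mu_{ki}$.

This gives $4^{p(n-p)}=4^{\lfloor n^2/4\rfloor}$ points of $\mathcal H_n$. None lies in the closure of type (I), because $\mu_{11},\mu_{22},\mu_{33}$ are distinct. No two lie in the same subspace, because the graph of that subspace would contain the path, and the inequality $\kappa_e\ne\bar\kappa_e$ would force the two points to make the same choices.
\end{proof}

\section{The spectral varieties}

One can put a solution on any variety in two trivial ways: by restricting a solution with more parameters, or by pulling one back along a map. The next two definitions exclude these.

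A solution $R$ on $X$ is \emph{maximal} if the following holds. Let an open part of $X$ be embedded as a submanifold of $\tilde X$, and let $\tilde R$ be a solution on $\tilde X$ that restricts to $R$. Then, near each point of that part, $\tilde R$ is equivalent to $R(\psi(x),\psi(y))$ for some holomorphic retraction $\psi:\tilde X\to X$.

A solution with rational weights on an irreducible variety $X$ is \emph{faithful} if, for fixed $y$, the ratios $c_{jk}c_{il}/(c_{ik}c_{jl})$ with $i\to j$ an arrow generate the function field of $X$. These ratios are invariant under (T1)--(T4).

\subsection{Cycle models}

Let $\Gamma$ be the cycle $1\to2\to\dots\to r\to1$, with $r\ge3$, together with some isolated colours. Label each arrow by its tail $e$, and put $\varphi_e=\xi_e$. For $k$ on the cycle put $L_e(k)=M_e(k)=1$. For isolated $k$ let $L_e(k)$ and $M_e(k)$ be arbitrary non-zero polynomials in $\xi_e$ of degree at most one. Condition (C2) is empty and (C3) is trivial, so this is an arrow datum. Its variety is
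\begin{equation}\label{cyc}
\Sigma=\Bigl\{\xi\in\C^r:\ \prod_eL_e(k)=\prod_eM_e(k)=1\ \text{ for all isolated }k\Bigr\}.
\end{equation}
With base colour $1$, formula (\ref{f}) gives $f_{ik}=\prod_{e<i}L_e(k)$ and $f_{ki}=\prod_{e<i}M_e(k)$ for $i$ on the cycle and $k$ isolated. All the other $f$'s equal $1$.

Call two distinct colours $i,j$ \emph{twins} if neither $c_{ik}/c_{jk}$ nor $c_{ki}/c_{kj}$ depends on $k$.

\begin{lemma}\label{max}
Suppose that (\ref{cyc}) is irreducible, that no $\xi_e$ is constant on it, and that the solution $R$ on its smooth locus $X$ has no twins. Then $R$ is maximal.
\end{lemma}

\begin{proof}
Let $\tilde R$ extend $R$, and work near a point $o\in X$.

We first show that $\tilde R$ is one-way. Otherwise it is equivalent to Solution 1 or 2. Two colours with the same image under $\pi$ would be twins, so $\tilde R$ is equivalent to (\ref{PS}) with $m=N$. For an arrow $e=(i\to j)$ of the cycle, the ratio $c_{jk}c_{kj}/(c_{ik}c_{ki})$ is then the same for all $k\ne i,j$. On $X$ it equals $1$, as we see by taking $k$ on the cycle. Hence $L_e(k)M_e(k)$ is constant for every isolated $k$. Both factors are polynomials in $\xi_e$, so both are constant. This makes $i$ and $j$ twins, a contradiction.

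Thus Section~\ref{oneway} applies to $\tilde R$. Since $a_1=1$ on $X$, the normalization made there does not change $R$, and we may choose the $\tilde f_{ij}$ to restrict to the $f_{ij}$. Suppose that $\tilde R$ has an arrow $e$ outside $\Gamma$. Then $\tilde\varphi_e$ is constant on $X$. By (C1), so are all $\tilde L_e(k)$ and $\tilde M_e(k)$, and the two ends of $e$ are twins. Hence $\tilde R$ has the graph $\Gamma$.

By (\ref{ow}), we may add a constant to $\tilde\varphi_e$ so that it restricts to $\xi_e$. Restriction to $X$ is therefore injective on $\tilde V_e$. So $\tilde L_e(k)$ and $\tilde M_e(k)$ are the given polynomials $L_e(k)$ and $M_e(k)$, evaluated at $\tilde\varphi_e$. The equations (\ref{Sigma}) hold for $\tilde R$ by (\ref{LM}). Hence $\psi=(\tilde\varphi_1,\dots,\tilde\varphi_r)$ takes values in $\Sigma$, and near $o$ it is a retraction onto $X$. By Lemma~\ref{uniq}, $\tilde R$ is equivalent to $R(\psi(x),\psi(y))$.
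\end{proof}

The model of Section~\ref{ell} is a cycle model with $r=3$, and its matrix $(f_{ij})$ shows that it has no twins. So it is maximal. It is also faithful, since its invariant ratios include every $\xi_e(x)/\xi_e(y)$.

\subsection{Every variety occurs}

We break an arbitrary polynomial equation into elementary relations of the form (\ref{cyc}). The idea of such an encoding is borrowed from Mn\"ev's universality theorem \cite{Mnev}.

\begin{theorem}\label{th:univ}
Let $Z$ be an irreducible complex algebraic variety of dimension $d\ge1$. For some $n$ there is a maximal and faithful solution of the shape (\ref{R}), with rational weights, on a smooth variety birational to $Z$.
\end{theorem}

\begin{proof}
The variety $Z$ is birational to a hypersurface $Q(z_1,\dots,z_{d+1})=0$, where $Q$ is irreducible of some degree $\delta$. Write $Q=Q_1+\dots+Q_s$ as the sum of its non-zero monomial terms. After a generic affine change of coordinates, $s\ge3$ and no $z_i$ is constant on the hypersurface.

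Put $\eta_t=(Q_1+\dots+Q_{t-1})/Q_t$. On the hypersurface we have $\eta_1=0$ and $\eta_s=-1$. For $1<t<s$ the function $\eta_t$ is not constant there. Indeed, if $\eta_t=\lambda$, then $Q_1+\dots+Q_{t-1}-\lambda Q_t$ is a non-zero polynomial of degree at most $\delta$ that is divisible by $Q$. It would be a constant multiple of $Q$, yet it lacks the term $Q_s$.

Introduce $p=(d+1)\delta+s-2$ variables $\xi_1,\dots,\xi_p$. They stand for $\delta$ copies of each $z_i$ and for $\eta_2,\dots,\eta_{s-1}$. Introduce $p$ more variables $\xi_{p+1},\dots,\xi_{2p}$ for their inverses. Impose the following relations.
\begin{itemize}
\item[(i)] $\xi_e\xi_{e+p}=1$ for $1\le e\le p$.
\item[(ii)] $\xi_e\xi_{e'+p}=1$ whenever $\xi_e$ is the first copy of some $z_i$ and $\xi_{e'}$ is another copy.
\item[(iii)] $(1+\eta_t)\,Q_t\,Q_{t+1}^{-1}\,\eta_{t+1}^{-1}=1$ for $1\le t<s$, where $\eta_1=0$ and $\eta_s=-1$.
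\end{itemize}
In (iii), write each power of $z_i$ as a product of distinct copies, and write inverses by means of the variables $\xi_{e+p}$. Every left-hand side is then a non-constant product of polynomials of degree one in distinct variables. Discard any repeated relation. Take the cycle model with $r=2p$ and with one isolated colour $k$ for each relation. Let the $L_e(k)$ be the factors of that relation, with $L_e(k)=1$ if $\xi_e$ does not occur in it, and put $M_e(k)=1$.

Relations (i) and (ii) say that the variables are non-zero and that the copies agree. Relations (iii) with $t<s-1$ identify the variables $\eta_t$, one after another, with the functions defined above. The last relation (iii) then says that $Q=0$. So $\Sigma$ is isomorphic to the dense open part of the hypersurface where the $z_i$ and $\eta_2,\dots,\eta_{s-1}$ are non-zero. It is irreducible and birational to $Z$, and no $\xi_e$ is constant on it.

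It remains to exclude twins. Let $i,j$ lie on the cycle. One of the two directed arcs between them has at most $p$ arrows, say the arc from $i$ to $j$. It contains the arrow $i$ but not the opposite arrow $i\pm p$. Let $k$ be the colour of the relation (i) that involves $\xi_i$. Then $f_{jk}/f_{ik}=\xi_i$, while $f_{j1}/f_{i1}=1$. So $i$ and $j$ are not twins.

Now let $k$ be isolated and let $l$ be any other colour. If they were twins, $L_e(k)/L_e(l)$ would be constant for every $e$. For $l$ on the cycle, the relation $k$ would then contain no variable. For $l$ isolated, the two relations would have proportional left-hand sides, and they would coincide because both hold on $\Sigma$. Neither is the case, so the solution is maximal by Lemma~\ref{max}.

Finally, let $i\to j$ be an arrow and let $k$ be the colour of the relation (i) that involves $\xi_i$. Then $c_{jk}c_{i1}/(c_{ik}c_{j1})=\xi_i(x)/\xi_i(y)$, so the solution is faithful.
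\end{proof}

\section{Conclusion}

The regular solutions for the $(n+1)(2n+1)$-vertex models fall into two sharply different groups. A single pair of opposite arrows forces a Perk-Schultz or free-fermion matrix with repeated colours. Otherwise the solution comes from an arrow datum. We have not enumerated the arrow data, and Theorem~\ref{th:univ} shows that any enumeration would have to contain every algebraic variety up to birational equivalence.

The two-way matrices are built from known ones: the Perk-Schultz matrix \cite{PS}, its versions with multiplicities \cite{M1,M2,KY}, and the free-fermion matrix with its $SL_2$ parameter \cite{KBI,BBF}. For these, our contribution is the proof that nothing else occurs, for any pattern of vanishing weights. For three colours, the solutions of \cite{V,dL} are covered by Theorem~\ref{th:main}, including the solution with empty graph noted in \cite{V}. To our knowledge, the description of the one-way branch for general $n$, the bound on the number of components and Theorem~\ref{th:univ} are new.

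Other results for arbitrary $n$ concern neighbouring problems. Martin and Rowell \cite{MR} classified the constant invertible solutions of the shape (\ref{R}). Addona et al.\ \cite{Add} determined when two given sets of non-zero weights admit an intertwining $R$ matrix. Sanatani, Shiraishi and Ishii \cite{SSI} proved that the Reshetikhin condition guarantees an additive $R$ matrix for a diagonalizable Hamiltonian. None of these results is used above.

Particular irrational parameter spaces are known from the chiral Potts model \cite{BPA} and from Martins' three-state models, which involve curves of genus five \cite{Ma1} and K3 surfaces \cite{Ma2}. Spin chains attached to general Riemann surfaces are studied in \cite{RS}. Theorem~\ref{th:univ} shows that there is no restriction on the birational type in any dimension, even for matrices as simple as (\ref{R}).

Maximality was proved among regular solutions of the shape (\ref{R}). Whether the cycle models have extensions that break the conservation of colours remains open, and non-regular solutions were not considered here.

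\begin{thebibliography}{99}
\bibitem{VLS} R. S. Vieira and A. Lima-Santos, The solutions of the Yang-Baxter equation for the $(n+1)(2n+1)$-vertex models through a differential approach, arXiv:2012.02543.
\bibitem{V} R. S. Vieira, Fifteen-vertex models with non-symmetric $R$ matrices, arXiv:1908.06932.
\bibitem{dL} M. de Leeuw, C. Paletta, A. Pribytok, A. L. Retore and P. Ryan, Yang-Baxter and the Boost: splitting the difference, arXiv:2010.11231.
\bibitem{Bax} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{MPZ} M. J. Martins, R. A. Pimenta and M. Zuparic, The factorized F-matrices for arbitrary $U(1)^{(N-1)}$ integrable vertex models, arXiv:1111.4675.
\bibitem{SWW} X.-D. Sun, S.-K. Wang and K. Wu, Classification of six-vertex-type solutions of the colored Yang-Baxter equation, J. Math. Phys. 36 (1995) 6043.
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.
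\bibitem{BBF} B. Brubaker, D. Bump and S. Friedberg, Schur polynomials and the Yang-Baxter equation, Commun. Math. Phys. 308 (2011) 281.
\bibitem{Beau} A. Beauville, Les familles stables de courbes elliptiques sur $\mathbf P^1$ admettant quatre fibres singuli\`eres, C. R. Acad. Sci. Paris 294 (1982) 657.
\bibitem{M1} Z. Maassarani, The XXC models, arXiv:solv-int/9712008.
\bibitem{M2} Z. Maassarani, Multiplicity $A_m$ models, arXiv:solv-int/9805009.
\bibitem{PS} J. H. H. Perk and C. L. Schultz, New families of commuting transfer matrices in $q$-state vertex models, Phys. Lett. A 84 (1981) 407.
\bibitem{Mnev} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Lecture Notes in Math. 1346 (1988) 527.
\bibitem{KY} D. Kagan and C. A. S. Young, Multiplicity in supersymmetric spin chains, arXiv:0708.3687.
\bibitem{MR} P. Martin and E. C. Rowell, Classification of spin-chain braid representations, arXiv:2112.04533.
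\bibitem{Add} P. Addona, E. Bockenhauer, B. Brubaker et al., Solving the $n$-color ice model, arXiv:2212.06404.
\bibitem{SSI} M. Sanatani, N. Shiraishi and F. Ishii, A simple necessary and sufficient condition for Yang-Baxter integrability, arXiv:2607.29660.
\bibitem{BPA} R. J. Baxter, J. H. H. Perk and H. Au-Yang, New solutions of the star-triangle relations for the chiral Potts model, Phys. Lett. A 128 (1988) 138.
\bibitem{Ma1} M. J. Martins, Integrable three-state vertex models with weights lying on genus five curves, arXiv:1303.4010.
\bibitem{Ma2} M. J. Martins, An integrable nineteen vertex model lying on a hypersurface, arXiv:1410.6749.
\bibitem{RS} Integrable spin-chain models for general Riemann surfaces: the case of cotangent Lie algebras, arXiv:2612.49190.
\end{thebibliography}

\end{document}
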